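\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Bessel hitting times---a short analysis of the\\ walk on moving spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note we revisit the walk on moving spheres of Deaconu and Herrmann,
which approximates the hitting time of a level by a Bessel process of integer
dimension. We give a short proof that it converges and needs $O(|\log\eps|)$
steps on average. The tools are time inversion for the law of one step, Wald's
identity for the number of steps, and Brownian scaling for the error. We also
show that a constant in the original error bound must be enlarged if the bound
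is to hold uniformly in its two small parameters.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the analysis of the \emph{walk on
moving spheres} (WoMS). Deaconu and Herrmann \cite{DH13} designed this
algorithm to simulate Bessel hitting times, which arise in models of interest
rates and of neuronal firing. It follows a Brownian motion through a sequence
of spheres whose radii vary in time, and it stops within distance $\eps$ of the
target. Their main result \cite[Theorems 2.8 and 2.9]{DH13} bounds the mean
number of steps by $C|\log\eps|$ and gives convergence in distribution, with an
error bound.

The original proof has three parts. The exit law of a moving sphere comes from
the method of images \cite{Dan,Ler}, through Bessel transition densities and a
boundary value problem. The number of steps is controlled by potential theory
and a third-order expansion of a test function. The error is estimated by
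embedding the walk in a Brownian path. The later account \cite{DHM} follows the
same plan. In \cite{DH17}, which treats noninteger dimensions by another
algorithm, the exit law is proved again: the density of the killed process is
computed with Bessel bridges, then integrated and differentiated.

We keep the embedding of \cite{DH13} and replace the rest. For the exit law we
use the martingale method of Robbins and Siegmund \cite{RS}. Its connection with
first passage problems through time inversion is classical; see
\cite{RS,Ler,AP,Pro}. Here it displays the Gamma variable of the algorithm
directly as a sum of two independent variables, so that no density has to be
computed. For the number of steps we use two ideas from the ordinary walk on
spheres: the comparison with a tangent hyperplane, due to Muller \cite{Mul} and
Motoo \cite{Mot}, and the renewal point of view of Sabelfeld \cite{Sab}. A
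related supermartingale proof for that walk is given in \cite{KOS}. For the
error we observe that the output lies between the hitting times of the levels
$l-\eps$ and $l$, whose laws differ only by a change of scale. Beyond standard
properties of Brownian motion and martingales, no outside result is used.

The error bound of \cite{DH13}, which is \eqref{eq:DH} below, calls for a
comment. It is stated there for $\eps\to0$ and a small parameter $\alpha$, with
no order specified between the two. It is true whichever parameter is fixed
first (Theorem~\ref{thm:conv}). It is false if read uniformly in both, and the
uniform statement becomes true when the constant is doubled
(Proposition~\ref{prop:unif}).

Section~\ref{sec:exit} treats a single moving sphere and
Section~\ref{sec:level} completes the proof of the main result. The next two
subsections are complements, on the uniform bound and on curved boundaries. The
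Appendix matches our notation with that of \cite{DH13}.

\section{Hitting times and moving spheres}

Fix $\delta\in\mathbb{N}^*$ and let $B$ be a standard Brownian motion in
$\mathbb{R}^\delta$ started at $0$. Its norm $|B|$ is a Bessel process of
dimension $\delta$. We write $\tau_l=\inf\{t\ge0;\ |B_t|\ge l\}$ for $l>0$. Set
$T=e/\delta$ and
\[
\varphi(t)=\sqrt{\delta t\log(T/t)},\qquad 0\le t\le T.
\]
This function vanishes at $0$ and $T$, and its maximum is
$\varphi(1/\delta)=1$. The \emph{moving sphere of size $r$} has radius
$\varphi_r(t)=r\varphi(t/r^2)\le r$ at time $t\in[0,Tr^2]$.

\subsection{The exit law by time inversion}\label{sec:exit}

Let $H$ have the Gamma law of shape $\delta/2+1$ and scale $1$, and let
$\theta=Te^{-2H/\delta}$. Let $V$ be uniform on the unit sphere of
$\mathbb{R}^\delta$ and independent of $\theta$.

\begin{proposition}\label{prop:exit}
Let $\sigma=\inf\{t\in(0,T];\ |B_t|\ge\varphi(t)\}$. Then $(\sigma,B_\sigma)$
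has the law of $(\theta,\varphi(\theta)V)$.
\end{proposition}

\begin{proof}
Consider the Brownian motion $W_v=vB_{1/v}$ and the process
\[
M_v=h(v,W_v),\qquad h(v,w)=(Tv)^{-\delta/2}e^{|w|^2/(2v)},\qquad v>0.
\]
For $0<t\le T$, the inequality $|B_t|\ge\varphi(t)$ is the same as
$M_{1/t}\ge1$. Fix such a $t$ and put $u=1/t$. By continuity, $\sigma\le t$ if
and only if $M_v\ge1$ for some $v\ge u$.

Since $\partial_vh+\frac12\Delta h=0$, the process $(M_v,\,v\ge u)$ is, given
$W_u$, a positive continuous local martingale. It therefore converges almost
surely. The limit is $0$, because $M_v$ has the law of
$(Tv)^{-\delta/2}e^{|B_1|^2/2}$. If $M_u<1$, this process stopped on reaching
$1$ is a bounded martingale whose limit is the indicator of $\{\sigma\le t\}$.
Thus $\PP(\sigma\le t\mid W_u)=1\wedge M_u$, which is Doob's maximal identity.
With $U$ uniform on $[0,1]$ and independent of $B$, we obtain
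\[
\PP(\sigma\le t)=\EE[1\wedge M_u]
=\PP\bigl(U\le(t/T)^{\delta/2}e^{|B_1|^2/2}\bigr)=\PP(\theta\le t).
\]
The last equality holds because $\frac12|B_1|^2-\log U$ is a sum of independent
Gamma variables of shapes $\delta/2$ and $1$, and so has the law of $H$.

Finally $|B_\sigma|=\varphi(\sigma)$, and an orthogonal map changes neither
$\sigma$ nor the law of $B$. Given $\sigma$, the point $B_\sigma$ is therefore
uniform on the sphere of radius $\varphi(\sigma)$.
\end{proof}

\subsection{Approximation of the hitting time}

\subsubsection{The case of a fixed level}\label{sec:level}

Let $0<\eps<l$, and let $(\theta_n,V_n)$, $n\ge1$, be independent copies of
$(\theta,V)$. Denote by $e_1$ the first basis vector of $\mathbb{R}^\delta$.
The following procedure is Algorithm (A2) of \cite{DH13}; see the Appendix.

\medskip
\noindent\rule{\textwidth}{0.5pt}\\
\textbf{Algorithm (WoMS)} with parameter $0<\gamma<1$.\\
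\textbf{Initialization:} $\Xi_0=0$, $\chi(0)=0$ and $\rho_0=l$.\\
\textbf{The $n$th step:} Take $r_n=\gamma\rho_{n-1}$ and set
\[
\Xi_n=\Xi_{n-1}+r_n^2\theta_n,\qquad
\chi(n)=\bigl|\sqrt{\chi(n-1)}\,e_1+r_n\varphi(\theta_n)V_n\bigr|^2,\qquad
\rho_n=l-\sqrt{\chi(n)}.
\]
\textbf{Outcome:} The time $\Xi_{N^\eps}$, where
$N^\eps=\inf\{n\ge0;\ \rho_n\le\eps\}$.\\
\rule{\textwidth}{0.5pt}
\medskip

In the proofs we let the recursion run for all $n$. The variables
$Y_n=\varphi(\theta_n)\langle V_n,e_1\rangle$ are i.i.d., symmetric, bounded by
$1$ and almost surely nonzero. Hence
\begin{equation}\label{eq:m}
m(\gamma):=-\EE\log(1-\gamma Y_1)=-\tfrac12\,\EE\log(1-\gamma^2Y_1^2)
\in(0,\infty).
\end{equation}
We write $F(t)=\PP(\tau_l\le t)$ and $F^\eps(t)=\PP(\Xi_{N^\eps}\le t)$.

\begin{theorem}\label{thm:steps}
For $0<\eps<l$,
\[
\EE[N^\eps]\le\frac1{m(\gamma)}\log\frac{l}{(1-\gamma)\eps}.
\]
In particular $N^\eps<\infty$ almost surely, and
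$\EE[N^\eps]\le 2|\log\eps|/m(\gamma)$ as soon as $\eps\le(1-\gamma)/l$.
\end{theorem}

\begin{theorem}\label{thm:conv}
The time $\tau_l$ is almost surely finite, and it is the limit in distribution
of $\Xi_{N^\eps}$ as $\eps\to0$. For all $0<\eps<l$, $\alpha>0$ and $t>0$,
\begin{gather}
F(t)\le F^\eps(t)\le F\bigl(t/(1-\eps/l)^2\bigr),\label{eq:scale}\\
\bigl(1-2e^{-\alpha/(4l\eps)}\bigr)F^\eps(t-\alpha)\le F(t).\label{eq:exp}
\end{gather}
Moreover the estimate
\begin{equation}\label{eq:DH}
\Bigl(1-\frac{\eps}{\sqrt{2\pi\alpha}}\Bigr)F^\eps(t-\alpha)
\le F(t)\le F^\eps(t)\qquad\text{for all }t>0
\end{equation}
holds for each $\alpha>0$ when $\eps$ is small enough, and for each $\eps$ when
$\alpha$ is small enough.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:steps}]
Bound the norm in the definition of $\chi(n)$ from above by the triangle
inequality, and from below by the first coordinate. This gives
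\begin{equation}\label{eq:onestep}
(1-\gamma)\rho_{n-1}\le\rho_n\le(1-\gamma Y_n)\rho_{n-1}.
\end{equation}
For $k\ge1$ put $K=N^\eps\wedge k$. As $\rho_{K-1}>\eps$, we get
\[
(1-\gamma)\eps\le\rho_K\le l\prod_{n=1}^K(1-\gamma Y_n).
\]
Take logarithms and expectations. The event $\{K\ge n\}$ is independent of
$Y_n$, so that (Wald's identity)
\[
\log\frac{l}{(1-\gamma)\eps}
\ge\sum_{n=1}^k\EE\bigl[-\log(1-\gamma Y_n)\mathbf{1}_{\{K\ge n\}}\bigr]
=m(\gamma)\,\EE[K].
\]
It remains to let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\emph{Step} 1. We realize the algorithm on the path of $B$. Put $S_0=0$,
$r_n=\gamma(l-|B_{S_{n-1}}|)$ and
\[
S_n=S_{n-1}+\inf\bigl\{s>0;\
|B_{S_{n-1}+s}-B_{S_{n-1}}|\ge\varphi_{r_n}(s)\bigr\}.
\]
Since $\varphi_{r_n}\le r_n$, induction shows that
\begin{equation}\label{eq:inside}
l-|B_s|\ge(1-\gamma)(l-|B_{S_{n-1}}|)>0\qquad\text{for }S_{n-1}\le s\le S_n.
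\end{equation}
By the strong Markov property, scaling and Proposition~\ref{prop:exit}, the
pair $(S_n-S_{n-1},B_{S_n}-B_{S_{n-1}})$ has, given the past at time $S_{n-1}$,
the law of $(r_n^2\theta,r_n\varphi(\theta)V)$. The law of $V$ is invariant
under an orthogonal map sending $B_{S_{n-1}}$ to $|B_{S_{n-1}}|e_1$. So
$(S_n,|B_{S_n}|^2)$ is a Markov chain with the same starting point and
transitions as $(\Xi_n,\chi(n))$, and we identify the two.

\emph{Step} 2. By time $\Xi_{N^\eps}$ the process $|B|$ has reached $l-\eps$,
and by \eqref{eq:inside} it has not reached $l$. Thus
\[
\tau_{l-\eps}\le\Xi_{N^\eps}\le\tau_l .
\]
By scaling, $\tau_{l-\eps}$ has the law of $(1-\eps/l)^2\tau_l$. This proves
\eqref{eq:scale}. As $F$ is right-continuous, $F^\eps(t)\to F(t)$ for every $t$.

\emph{Step} 3. Stop the martingale $e^{s/(2l^2)}\cos(\langle B_s,e_1\rangle/l)$
at $t\wedge\tau_l$. Since $\cos1>1/2$, we find $1-F(t)\le2e^{-t/(2l^2)}$. This
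shows that $\tau_l$ is finite, and it gives \eqref{eq:exp} when
$t\ge\alpha l/(2\eps)$. When $t<\alpha l/(2\eps)$, we have
$t-\alpha\le t(1-\eps/l)^2$, so \eqref{eq:scale} gives
$F^\eps(t-\alpha)\le F(t)$. Hence \eqref{eq:exp} holds for all $t$.

For fixed $\alpha$ we have $2e^{-\alpha/(4l\eps)}\le\eps/\sqrt{2\pi\alpha}$ when
$\eps$ is small, and \eqref{eq:DH} follows. For fixed $\eps$, the left-hand
side of \eqref{eq:DH} is nonpositive when $\alpha\le\eps^2/(2\pi)$.
\end{proof}

\subsubsection{The error bound uniformly in $\alpha$ and $\eps$}

The main result is now proved. We turn to the uniform reading of
\eqref{eq:DH}. For a linear Brownian motion $b$, the proof in \cite{DH13}
evaluates $\PP(\sup_{s\le\alpha}b_s<\eps)$ as $\PP(2|b_\alpha|<\eps)$, whereas
its value is $\PP(|b_\alpha|<\eps)$. Part (i) below is the argument of
\cite{DH13} with the correct value, which is also the one used in \cite{DHM}.
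Part (ii) shows that no other argument can restore the smaller constant.

\begin{proposition}\label{prop:unif}
\textup{(i)} For all $0<\eps<l$, $\alpha>0$ and $t>0$,
\begin{equation}\label{eq:unif}
\Bigl(1-\frac{2\eps}{\sqrt{2\pi\alpha}}\Bigr)F^\eps(t-\alpha)
\le F(t)\le F^\eps(t).
\end{equation}
\textup{(ii)} Let $\delta=l=1$ and $\gamma=1/20$. For every sufficiently small
$\eps$, the first inequality in \eqref{eq:DH} fails at $\alpha=\eps^2/4$ and
$t=\eps/4$.
\end{proposition}

\begin{proof}
(i) Let $S=\Xi_{N^\eps}$, and let $v$ be the direction of $B_S$ (take $v=e_1$
if $B_S=0$). Then $b_s=\langle v,B_{S+s}-B_S\rangle$ is a linear Brownian
motion independent of $S$. If it reaches $\eps$ by time $\alpha$, then
$\tau_l\le S+\alpha$. By the reflection principle, it does so with probability
$\PP(|b_\alpha|\ge\eps)\ge1-2\eps/\sqrt{2\pi\alpha}$.

(ii) Each of the points $\pm1$ is visited by time $s$ with probability
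$\PP(|B_s|\ge1)$, and both are visited with probability at most
$2\PP(|B_s|\ge3)$. Hence $F(s)\sim C\sqrt s\,e^{-1/(2s)}$ as $s\to0$, with
$C>0$. By \eqref{eq:inside} we have $\Xi_{N^\eps}\le\tau_{1-(1-\gamma)\eps}$,
and scaling gives
\[
F^\eps(t-\alpha)\ge F(s),\qquad s=\frac{t(1-\eps)}{(1-(1-\gamma)\eps)^2}.
\]
As $\eps\to0$, we have $s/t\to1$ and
$\frac1{2t}-\frac1{2s}\to2-4\gamma=\frac95$. Therefore
\[
\limsup_{\eps\to0}\frac{F(t)}{F^\eps(t-\alpha)}\le e^{-9/5}<\frac15
<1-\sqrt{\frac2\pi}=1-\frac{\eps}{\sqrt{2\pi\alpha}}.\qedhere
\]
\end{proof}

\subsubsection{The case of a decreasing boundary}

Now let $l:[0,\infty)\to[0,\infty)$ be continuous and nonincreasing, with
$l(0)>\eps$. Let $F$ be the distribution function of
$\tau=\inf\{t\ge0;\ |B_t|\ge l(t)\}$. We run the algorithm with
$\rho_n=l(\Xi_n)-\sqrt{\chi(n)}$ and $r_n=r(\Xi_{n-1},\sqrt{\chi(n-1)})$, for a
measurable function $r$.

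\begin{proposition}
Suppose that there is $c\in(0,1)$ such that, whenever $x\ge0$ and
$\rho=l(t)-x>0$, the size $r=r(t,x)$ satisfies
\begin{equation}\label{eq:adm}
r\ge c\rho\qquad\text{and}\qquad
l(t+s)-x-\varphi_r(s)\ge c\rho\quad\text{for }0\le s\le Tr^2.
\end{equation}
Then $\EE[N^\eps]\le m(c)^{-1}\log(l(0)/(c\eps))$. Moreover $\tau$ is almost
surely finite, $\Xi_{N^\eps}$ converges to $\tau$ in distribution, and
\eqref{eq:unif} holds.
\end{proposition}

\begin{proof}
The ratio $\gamma_n=r_n/\rho_{n-1}$ lies in $[c,1-c]$ and is determined by the
first $n-1$ steps. By \eqref{eq:adm} and the monotonicity of $l$, the
inequalities \eqref{eq:onestep} become
$c\rho_{n-1}\le\rho_n\le(1-\gamma_nY_n)\rho_{n-1}$. Given the first $n-1$
steps, $-\log(1-\gamma_nY_n)$ has mean $m(\gamma_n)$, which is at least $m(c)$
by \eqref{eq:m}. The bound on $\EE[N^\eps]$ follows as in
Theorem~\ref{thm:steps}.

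In the Brownian embedding, \eqref{eq:adm} keeps each moving sphere strictly
inside the boundary, so $\Xi_{N^\eps}\le\tau$. As $l$ is nonincreasing, the
proof of Proposition~\ref{prop:unif}(i) applies unchanged. It gives
\eqref{eq:unif}, and also
$\PP(\tau>\Xi_{N^\eps}+\alpha)\le2\eps/\sqrt{2\pi\alpha}$. Finiteness follows
on letting $\alpha\to\infty$, and convergence on letting $\eps\to0$.
\end{proof}

Both algorithms for curved boundaries in \cite{DH13} satisfy \eqref{eq:adm}.

\emph{Algorithm} (A3). Here $l'\ge-\Delta$ and $Tr^2=\rho^2/(5L^2)$, where
$L=\max(l(0),\Delta,\sqrt{\delta/2})$. The ratio $r/\rho$ is a constant
$c\le\sqrt{2/(5e)}<2/5$, and $l(t)-l(t+s)\le\Delta Tr^2\le\rho/5$. So
\eqref{eq:adm} holds with this $c$.

\emph{Algorithm} (A4). Here $l(t)=\sqrt{(\beta_0-\beta_1t)_+}$ and
$r^2=k\rho^2e^{-u/\delta}$, where $k\in(0,1)$ is a constant and
$u=\beta_1\rho/l(t)\le\beta_1$. In particular $r/\rho$ is bounded away from
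$0$. Put $y=\varphi_r(s)$. From $\log(ez)\le z$ we get $y^2\le k\rho^2-us$, and
the Cauchy--Schwarz inequality gives
\[
(x+y)^2\le(x+\rho)(x+y^2/\rho)\le l(t)^2-\beta_1s-(1-k)l(t)\rho .
\]
Hence $l(t+s)^2-(x+y)^2\ge(1-k)l(t)\rho$, and so
$l(t+s)-x-y\ge(1-k)\rho/2$.

\section*{Appendix: The original parametrization}

In \cite{DH13}, with $\nu=\delta/2-1$, the moving sphere of parameter $A$ has
radius
\[
\psi_A(t)=\sqrt{2t\log\frac{A}{\Gamma(\nu+1)2^\nu t^{\nu+1}}}.
\]
If $r$ is defined by $A=\Gamma(\nu+1)2^\nu(Tr^2)^{\nu+1}$, then
$\psi_A=\varphi_r$. The choice
$A_{n-1}=\frac12\Gamma(\nu+1)\bigl(e\gamma^2\rho_{n-1}^2/(\nu+1)\bigr)^{\nu+1}$
of Algorithm (A2) corresponds to $r_n=\gamma\rho_{n-1}$. The same substitution
gives the sizes stated above for (A3) and (A4), with $k=\kappa^{2/\delta}$ in
the latter case.

The time increment in \cite{DH13} is $\xi_n=Tr_n^2e^{-2H_n/\delta}$, where
\[
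H_n=-\sum_{i=1}^{\lfloor\nu\rfloor+2}\log U_n(i)+(\nu-\lfloor\nu\rfloor)G_n^2 .
\]
The $U_n(i)$ are uniform on $[0,1]$, $G_n$ is standard Gaussian, and all are
independent. As $\nu-\lfloor\nu\rfloor$ equals $0$ or $1/2$, the variable $H_n$
has the Gamma law of shape $\nu+2=\delta/2+1$. Thus $\xi_n=r_n^2\theta_n$ and
$\psi_{A_{n-1}}(\xi_n)=r_n\varphi(\theta_n)$. Expanding the square in our
definition of $\chi(n)$ now gives the recursion of \cite{DH13}.

\begin{thebibliography}{99}

\bibitem{AP} L. Alili and P. Patie (2010). Boundary crossing identities for
diffusions having the time inversion property. \emph{J. Theoret. Probab.}
\textbf{23} 65--84.

\bibitem{Dan} H. E. Daniels (1969). The minimum of a stationary Markov process
superimposed on a U-shaped trend. \emph{J. Appl. Probab.} \textbf{6} 399--408.

\bibitem{DH13} M. Deaconu and S. Herrmann (2013). Hitting time for Bessel
processes---walk on moving spheres algorithm (WoMS). \emph{Ann. Appl. Probab.}
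\textbf{23} 2259--2289. arXiv:1111.3736.

\bibitem{DH17} M. Deaconu and S. Herrmann (2017). Simulation of hitting times
for Bessel processes with non-integer dimension. \emph{Bernoulli} \textbf{23}.
arXiv:1401.4843.

\bibitem{DHM} M. Deaconu, S. Herrmann and S. Maire (2017). The walk on moving
spheres: a new tool for simulating Brownian motion's exit time from a domain.
\emph{Math. Comput. Simulation} \textbf{135}. arXiv:1401.3695.

\bibitem{KOS} A. E. Kyprianou, A. Osojnik and T. Shardlow (2018). Unbiased
`walk-on-spheres' Monte Carlo methods for the fractional Laplacian. \emph{IMA
J. Numer. Anal.} \textbf{38}. arXiv:1609.03127.

\bibitem{Ler} H. R. Lerche (1986). \emph{Boundary Crossing of Brownian Motion}.
Lecture Notes in Statistics \textbf{40}. Springer.

\bibitem{Mot} M. Motoo (1959). Some evaluations for continuous Monte Carlo
method by using Brownian hitting process. \emph{Ann. Inst. Statist. Math.}
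\textbf{11} 49--54.

\bibitem{Mul} M. E. Muller (1956). Some continuous Monte Carlo methods for the
Dirichlet problem. \emph{Ann. Math. Statist.} \textbf{27} 569--589.

\bibitem{Pro} C. Profeta (2012). On last passage times of linear diffusions to
curved boundaries. arXiv:1204.5736.

\bibitem{RS} H. Robbins and D. Siegmund (1970). Boundary crossing probabilities
for the Wiener process and sample sums. \emph{Ann. Math. Statist.} \textbf{41}
1410--1429.

\bibitem{Sab} K. K. Sabelfeld (1991). \emph{Monte Carlo Methods in Boundary
Value Problems}. Springer.

\end{thebibliography}
\end{document}
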